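\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\Sel}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Bin}{Bin}

\title{Distances in Random Graphs Grown by Vertex Copying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Duplication--divergence, random graphs, typical distance, diameter, martingales, phase transition}
\subjclass[2020]{05C80, 60G44, 60J80}

\begin{document}

\begin{abstract}
In the vertex copying model every new vertex is joined to a uniformly chosen old vertex and, with probability $p$, to each of its neighbours. We determine the order of the typical distance and of the diameter for every $p$. The distance of two random vertices is of order $\log n$, $\sqrt{\log n}$ or $1$ according as $pe^p$ is less than, equal to or greater than $1$, and we find its limit law at the threshold. The diameter is of order $\log n$ if $pe^{p/e}<1$, and it is eventually constant otherwise.
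\end{abstract}

\maketitle

\section{Introduction}

Many real networks grow by copying: a new protein, web page or member of a community takes over some of the links of an existing one. A basic connected random graph of this kind is the vertex copying, or duplication--divergence, model of Lambiotte, Krapivsky, Bhat and Redner \cite{BKLR,LKBR}. Each new vertex is joined to a random old vertex, and to each neighbour of the latter with probability $p$. The expected number of edges is linear in the number $n$ of vertices for $p<1/2$, and of order $n^{2p}$ for $p>1/2$. In real networks such densification has been observed together with distances that do not increase with the size \cite{LKF}. This raises the problem of how large the distances are in the model, and for which $p$ they stop growing.

Degrees and small subgraphs are well understood. Dey, Maitra, Manthripragada and Terlov \cite{DMMT} proved that the graph has a local limit and a power law degree distribution if $pe^p<1$, and that the typical degree grows polynomially if $pe^p>1$. Subgraph counts are treated in the sequel \cite{DD2}. The same threshold had been found by Hermann and Pfaffelhuber \cite{HP} in the variant without an edge to the copied vertex; see also \cite{BL,Jordan}. As for distances, the graph contains a random recursive tree, which gives logarithmic upper bounds \cite{Dobrow,Pittel}. As far as we know, their true order has not been determined.

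In this paper we determine it for all $p$, including the critical values. There are two phase transitions, and neither is at $1/2$. Typical distances become bounded beyond $p_1=0.5671\ldots$, and at $p_1$ they are of order $\sqrt{\log n}$. The diameter remains logarithmic up to a second threshold, $p_2=0.7569\ldots$

We borrow the notion of a selected set from Backhausz and M\'ori \cite{BM}. They study degrees on a growing set of vertices that are selected at birth for being close to the initial configuration. They normalize the counts by a product of conditional growth factors, and control the result through its variance. Their theorem does not apply here, because initial degrees have heavy tails. We estimate in a similar way the number of neighbours that a vertex has inside a selected set, and we enlarge the set step by step until this number grows as fast as the whole degree.

We also use marked vertices in the manner of \cite{LPP}, and the description of degrees by birth processes with catastrophes \cite{BL,DMMT,Jordan}. The role of the minimum of the associated random walk is familiar from branching processes in random environment \cite{Kozlov}. Other borrowed arguments are credited where they occur.

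Section 2 contains the model and the theorems. Sections 3 and 4 collect the facts we need on marked vertices and on random walks. The theorems are proved in Section 5, and two applications follow in Section 6.

\section{Main results}

\subsection{The graph model}

Fix $0<p<1$, and put $q=1-p$ and $\lambda=\log(1/p)$. To \emph{duplicate} a vertex $v$ means to add a new vertex, a \emph{child} of $v$, to join it to $v$, and to join it to each neighbour of $v$ independently with probability $p$. The graph $G_1$ consists of a single vertex $o$, and $G_{n+1}$ is obtained by duplicating a uniformly chosen vertex of $G_n$.

The ratio $p/\lambda$ increases with $p$. Let $p_1$ and $p_2$ be the points where it equals $1$ and $e$, respectively. Equivalently,
\[p_1e^{p_1}=1,\qquad p_2e^{p_2/e}=1.\]

\subsection{Typical distances}

Choose two vertices of $G_n$ independently and uniformly.\ Let $D_n$ be their distance, and let $H_n$ be the distance of the first one from $o$. Let $\mathcal N$ and $\mathcal N'$ be independent standard normal variables.

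\begin{theorem}\label{t1}
There are constants $0<\mu=\mu(p)<\infty$, $p\le p_1$, such that the following hold as $n\to\infty$.
\begin{itemize}
\item[a)] If $p<p_1$, then $H_n/\log n\to\mu$ in probability, and for some $a>0$
\[\Prob\,(a\log n\le D_n\le 3\mu\log n)\to1.\]
If in addition $p>1/e$, then $D_n/\log n\to2\mu$ in probability.
\item[b)] If $p=p_1$, then, in distribution,
\[\frac{H_n}{\sqrt{\log n}}\to\mu|\mathcal N|,\qquad
\frac{D_n}{\sqrt{\log n}}\to\mu\,(|\mathcal N|+|\mathcal N'|).\]
\item[c)] If $p>p_1$, then $H_n$ and $D_n$ converge in distribution to finite random variables.
\end{itemize}
\end{theorem}

\subsection{The diameter}

\begin{theorem}\label{t2}
With probability $1$ the following hold.
\begin{itemize}
\item[a)] If $p<p_2$, then
\[0<\liminf_{n\to\infty}\frac{\diam G_n}{\log n}\le
\limsup_{n\to\infty}\frac{\diam G_n}{\log n}\le 2e.\]
\item[b)] If $p\ge p_2$, then $\diam G_n$ is constant for all large $n$.
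\end{itemize}
\end{theorem}

\begin{remark}
For $1/2<p<p_1$ the graph densifies, yet its typical distances are logarithmic. For $p_1<p<p_2$ typical distances are bounded while the diameter is logarithmic.
\end{remark}

\section{Marked vertices}

\begin{prop}\label{p1}
A duplication does not change the distance of two old vertices. If $v'$ is the new child of $v$, and $y$ is an old vertex, then
\[\dist(v,y)\le\dist(v',y)\le\dist(v,y)+1.\]
Equality holds on the right if $v'$ is born with degree $1$.
\end{prop}

Indeed, $v'$ can be replaced by $v$ in every path.

We will work in continuous time, where every vertex is duplicated at rate $1$. The graph at time $t$ is denoted by $G(t)$, and $h(v)$ is the generation of $v$, with $h(o)=0$. Edges are decided by independent coins, one for each pair of vertices. In particular, the graphs for different $p$ can be coupled so that they increase with $p$.

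The \emph{branch} of a vertex $w$ at a stopping time $s$ consists of $w$, its children born after $s$, and all their descendants. The graph induced on a branch is a copy of the whole process. For different vertices these copies are independent of each other, of the past, and of the coins for pairs in different branches. An edge between different branches can only arise as a copy of an earlier one.

For $c>0$ we define the \emph{marked process}, with law $\Prob_c$. A mark is placed on $o$. At the points $T_1<T_2<\cdots$ of an independent Poisson process $N=(N_t)$ of rate $c$, the marked vertex undergoes an extra duplication, and the mark \emph{moves} to the new child. All other births are called ordinary. Let $x_t$ be the marked vertex at time $t$, and put
\[d(t)=\dist(o,x_t).\]
By Proposition \ref{p1}, $d(t)$ is nondecreasing and $d(t)\le N_t$. We write $\Prob_0$ for the law without a mark.

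\begin{prop}\label{p2}
{\rm a)} For every nonnegative function $F$ of the history up to time $t$ and of a vertex,
\[\E_0\sum_{v\in G(t)}c^{h(v)}F(v)=e^{ct}\,\E_c F(x_t).\]
{\rm b)} If $0<c<e$, then the laws of $(G(t))_{t\ge0}$ under $\Prob_0$ and $\Prob_c$ are equivalent.
\end{prop}

\begin{proof}
The density of a history with the mark at $v$ is $c^{h(v)}e^{-ct}$ times the density of the same history under $\Prob_0$. This proves a).

Part b) is a case of Biggins's theorem \cite{Biggins}. The density up to time $t$ is the martingale $W_t=e^{-ct}\sum_vc^{h(v)}$. Choose $1<\alpha\le2$ with $c^\alpha<\alpha c$. The $\alpha$th powers of the jumps of $W$ have expected sum $c^\alpha\int_0^\infty e^{(c^\alpha-\alpha c)t}dt<\infty$, so $W$ is bounded in $L^\alpha$ by the Burkholder--Davis--Gundy inequality. Each of the infinitely many children of $o$ contributes to $W_\infty$ a positive multiple of an independent copy of $W_\infty$. Hence $W_\infty>0$ a.s.
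\end{proof}

We also need a process with two marks, both starting at $o$. While they are together, extra duplications of the marked vertex move both marks at rate $1$, the first one alone at rate $1/2$, and the second one alone at rate $1/2$. Once separated, they move independently at rate $1$. Let $\Delta(t)$ be the distance of the two marked vertices; it is nondecreasing.

\begin{prop}\label{p3}
Let $t_n$ be the time when the graph reaches $n$ vertices. In each of the above processes $t_n/\log n\to1$ a.s. Under $\Prob_1$, $d(t_n)$ has the law of $H_n$. In the process with two marks, the law of $\Delta(t_n)$ is within $O(1/n)$ of that of $D_n$ in total variation.
\end{prop}

\begin{proof}
The number of vertices is a Yule process with immigration at a constant rate, which gives the first claim. Under $\Prob_1$ the total jump rate with $k$ vertices is $k+1$. So each of the $(n-1)!$ genealogies, with each of the $n$ positions of the mark, has probability $1/n!$. With two marks the total rate is $k+2$. So each genealogy, with each ordered pair of positions, has probability $1/(n+1)!$ if the positions differ and $2/(n+1)!$ if they coincide.
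\end{proof}

\section{Random walks}

Under $\Prob_c$ define
\[\xi_t=pt-\lambda N_t,\qquad S_l=\xi_{T_l},\qquad I(t)=-\inf_{s\le t}\xi_s,\]
with $T_0=0$. Then $(S_l)$ is a random walk. The number of neighbours that $x_t$ has in a given disjoint branch grows at rate $p$ per individual, and it is thinned with probability $p$ at each move. Thus $e^{\xi_t}$ is the product of its conditional growth factors.

For $s\le t$ put
\[J(s,t)=e^{-\xi_t}+p\int_s^te^{-\xi_r}\,dr.\]
As a function of $t$ this is constant between moves, and it increases by $(q/p)e^{-\xi_{T_l-}}$ at $T_l$. In particular, $J(0,t)\ge1$.

Let $\sigma_0=0$, and let $\sigma_1<\sigma_2<\cdots$ be the times when $I$ increases. Then $\sigma_1=T_\nu$, where $\nu=\min\{l:S_l<0\}$.

\begin{prop}\label{p4}
Let $c\lambda\ge p$. Then the $\sigma_k$ are a.s.\ finite, $I(\sigma_k)/k\to\E_c|S_\nu|\in(0,\lambda]$ a.s., and
\begin{equation}\label{dual}
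\E_c\sum_{0\le l<\nu}e^{-\delta S_l}<\infty\qquad\text{for all }\delta>0.
\end{equation}
If $c\lambda>p$, then $\E_c\nu<\infty$ and $I(t)/t\to c\lambda-p$ a.s. If $c\lambda=p$, then $I(t)/\sqrt t\to\lambda\sqrt c\,|\mathcal N|$ in distribution.
\end{prop}

By the duality lemma \cite[Section XII.2]{Feller}, the left-hand side of \eqref{dual} equals $\sum_{j\ge0}(\E_c e^{-\delta\chi})^j$, where $\chi\in(0,\infty]$ is the first ascending ladder height. The other claims are standard consequences of the law of large numbers, Wald's identity and Donsker's theorem.

We will use the subadditive ergodic theorem in the following form \cite{Liggett}.

\begin{prop}\label{p5}
Let $d_{k,l}\ge0$, $0\le k<l$, be random variables with $d_{0,l}\le d_{0,k}+d_{k,l}$ and $\E d_{0,1}<\infty$. Suppose that the law of $(d_{k,k+l})_{l\ge1}$ does not depend on $k$, and that $(d_{jk,(j+1)k})_{j\ge0}$ is an i.i.d.\ sequence for every $k$. Then $d_{0,k}/k$ converges a.s.\ to a finite constant.
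\end{prop}

\section{Proofs}

We first derive the theorems from six lemmas, whose proofs are given in the second part of the section. The letter $C$ stands for constants that depend only on fixed parameters.

\medskip\noindent\textbf{Proof of Theorem \ref{t1}.}
Let $R(t)$ be the number of moves up to time $t$ at which the new marked vertex is born with degree $1$. By Proposition \ref{p1}, $d(t)\ge R(t)$.

\begin{lemma}\label{l1}
If $c\lambda\ge p$, then there is a constant $a_0>0$ such that $\Prob_c$-a.s.\ $\liminf_{t\to\infty}R(t)/I(t)\ge a_0$.
\end{lemma}

Upper bounds come from shortcuts. Suppose that the marked vertex gets an ordinary child $w$ at time $s$. In the branch of $w$, select the vertices whose distance from $w$, measured inside the branch, is at most $K$. We call $w$ \emph{$K$-active} at time $t\ge s$ if $x_t$ has a selected neighbour. In that case
\begin{equation}\label{short}
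d(t)\le d(s)+K+2.
\end{equation}
Passing to the ancestors of this neighbour, we see that $w$ is then $K$-active throughout $[s,t]$.

\begin{lemma}\label{l2}
Let $p>1/e$. There is a $K$ such that $\pi=\Prob_p(\sup_t d(t)\le K)>0$. For this $K$, every $c>0$, and $w$ as above,
\[\Prob_c(w\text{ is $K$-active at }t\mid N)\ge\frac{\pi^2}{2}\,\frac{e^{-\xi_s}}{J(s,t)}\,.\]
\end{lemma}

\begin{lemma}\label{l3}
Let $p>1/e$. For all sufficiently small $\delta>0$, a.s.\ for all $t$,
\[\E_1(d(t)\mid N)\le C\Bigl(1+\sum_{l=1}^{N_t}\min\{1,e^{-\delta S_l}\}\Bigr).\]
\end{lemma}

Consider first one mark, with $c=1$. If $p>p_1$, then $\E_1S_1=p-\lambda>0$, so $\E_1e^{-\delta S_1}<1$ for small $\delta$. By Lemma \ref{l3}, the limit $d(\infty)$ has finite mean.

Now let $p\le p_1$. Let $d_{k,l}$ be the distance of $x_{\sigma_k}$ and $x_{\sigma_l}$ inside the branch of $x_{\sigma_k}$ at time $\sigma_k$. This branch carries a fresh copy of the marked process, and $d_{k,l}$ is determined at time $\sigma_l$. Moreover, $\E_1d_{0,1}<\infty$. For $p<p_1$ this follows from $d_{0,1}\le\nu$, and for $p=p_1$ from Lemma \ref{l3} and \eqref{dual}. Thus Proposition \ref{p5} applies. Since $d$ is nondecreasing and $I$ is constant on $[\sigma_k,\sigma_{k+1})$, Proposition \ref{p4} gives
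\begin{equation}\label{lln}
d(t)/I(t)\to\kappa\quad\text{a.s.}
\end{equation}
for a finite constant $\kappa$. By Lemma \ref{l1}, $\kappa>0$.

Put $\mu=\kappa(\lambda-p)$ for $p<p_1$, and $\mu=\kappa\lambda$ for $p=p_1$. For every $\e>0$, $d(t_n)$ eventually lies between the values of $d$ at the times $(1\pm\e)\log n$. Hence the assertions on $H_n$ follow from Propositions \ref{p3} and \ref{p4}.

Next, consider two marks, and restart the clock when they separate. At that moment they sit on adjacent vertices, whose branches carry independent copies of the marked process with $c=1$. Let $d,I,R$ and $d',I',R'$ refer to these copies. Clearly,
\begin{equation}\label{upper}
\Delta(t)\le d(t)+d'(t)+1.
\end{equation}
For $p>p_1$ this shows that $\Delta(t)$ has a finite limit, which proves c).

Let $p\le p_1$. Call a move \emph{free} if the new marked vertex is born with degree $1$ in the whole graph. Each move destroys the edge between the marked vertices with probability $q$, and this edge never returns. After its loss, the number of neighbours of the first marked vertex outside the first branch has conditional mean proportional to $e^{\xi_t}$. Since $\liminf\xi_t=-\infty$, this number is eventually $0$. The same holds for the second mark. So all but finitely many of the moves counted by $R$ and $R'$ are free. Each free move increases $\Delta$ by $1$, hence
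\[\liminf_{t\to\infty}\frac{\Delta(t)}{I(t)+I'(t)}\ge a_0\quad\text{a.s.}\]
Together with \eqref{lln} and \eqref{upper}, this gives the bounds on $D_n$ in a).

It remains to show that for $1/e<p\le p_1$
\begin{equation}\label{two}
\frac{\Delta(t)}{I(t)+I'(t)}\to\kappa\quad\text{in probability.}
\end{equation}
Fix $j\ge1$. Let the $j$th move of the first mark go from $u$ to $v$, and let $\B_u$, $\B_v$ be the branches of these vertices at time $T_j$.

\begin{lemma}\label{l4}
Let $p>1/e$, and let $K$, $\pi$ be as in Lemma \ref{l2}. Condition on the history up to $T_j\le t$ and on the marked process inside $\B_v$. Let $Z$ be a nonempty set of vertices of $\B_v$, present at time $t$ and determined by the conditioning. Let $A$ be the event that $Z$ has a neighbour in $\B_u$ at time $t$. Let $A'$ be the event that there is such a neighbour at distance at most $K$ from $u$ inside $\B_u$. Then the conditional probabilities satisfy $\Prob(A')\ge\pi^2\,\Prob(A)/6$.
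\end{lemma}

Let $d_j(t)$ be the least length of a path from $x_t$ to $\B_u$ whose other vertices are in $\B_v$. Take for $Z$ the ball of radius $(1-\e)\kappa I(t)$ around $x_t$ inside $\B_v$. If $d_j(t)\le(1-\e)\kappa I(t)$, then $A$ occurs. On $A'$ we have
\[d(t)\le(1-\e)\kappa I(t)+1+K+j,\]
and the probability of this tends to $0$ by \eqref{lln}. Therefore Lemma \ref{l4} shows that $\Prob(d_j(t)\le(1-\e)\kappa I(t))\to0$ for every $j$.

If the $j$th move is free, then every edge leaving $\B_v$ ends in $\B_u$. If also the $j'$th move of the second mark is free, it follows that $\Delta(t)\ge d_j(t)+d'_{j'}(t)$ for large $t$. Both marks a.s.\ make free moves, so this and \eqref{upper} prove \eqref{two}. As $I$ and $I'$ are independent and $\Delta$ is nondecreasing, Propositions \ref{p3} and \ref{p4} complete the proof. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{t2}.}
The parent--child edges form a random recursive tree, whose height is a.s.\ asymptotic to $e\log n$ \cite{Pittel}. This gives the upper bound in a).

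If $p<p_2$, choose $c$ with $p/\lambda<c<e$. We have $\diam G(t)\ge R(t)$. By Lemma \ref{l1} and Proposition \ref{p4}, $\liminf\diam G(t)/t>0$ holds $\Prob_c$-a.s. By Proposition \ref{p2} it also holds $\Prob_0$-a.s., which proves a).

By the monotone coupling it suffices to prove b) for $p=p_2$. Put $\gamma=1/\lambda$. At this value of $p$,
\begin{equation}\label{crit}
p^{-\gamma}=p\gamma=e.
\end{equation}

\begin{lemma}\label{l5}
If $p=p_2$, then $\sum_{v\in G(t)}(\deg v)^{-\gamma}\to0$ a.s.\ as $t\to\infty$.
\end{lemma}

\begin{lemma}\label{l6}
Let $p=p_2$, and start the process from a finite graph $G$ without isolated vertices. The probability that some vertex is ever at distance more than $3$ from the vertex set of $G$ is at most $C\sum_{v\in G}(\deg v)^{-\gamma}$.
\end{lemma}

Applying Lemma \ref{l6} to $G=G(t)$, we see that the conditional probability of $\sup_s\diam G(s)>\diam G(t)+6$ tends to $0$ a.s. Hence the diameter is a.s.\ bounded. It is nondecreasing by Proposition \ref{p1}, so it is eventually constant. \qed

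\medskip
We now turn to the lemmas.

\medskip\noindent\textbf{Proof of Lemma \ref{l1}.}
The degree $X_t$ of the marked vertex is a Markov chain. It increases by one at rate $1+pX_t$, and at each move it is replaced by $1+\Bin(X_t,p)$. Therefore
\[\E_c(X_t\mid N)=e^{\xi_t}\Bigl(X_0+\int_0^te^{-\xi_r}dr+\sum_{l=1}^{N_t}e^{-S_l}\Bigr).\]
The integral over $[T_l,T_{l+1}]$ is at most $e^{-S_l}/p$. Taking $t=\sigma_1$ and using \eqref{dual}, we get
\[\E_c(X_{\sigma_{k+1}}\mid X_{\sigma_k})\le X_{\sigma_k}\,\E_ce^{S_\nu}+C,
\qquad\text{where }\E_ce^{S_\nu}<1.\]
So $\E_cX_{\sigma_k}$ is bounded. The Markov chain $(X_{\sigma_k})_{k\ge1}$ on the positive integers is irreducible, hence it is positive recurrent. Its visits to $1$ have a positive constant limiting frequency, and each of them is counted by $R$. Proposition \ref{p4} completes the proof. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{l2}.}
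For $0<\beta\le p$ put
\[\xi^\beta_t=\beta t-\lambda N_t,\qquad
J^\beta(s,t)=e^{-\xi^\beta_t}+\beta\int_s^te^{-\xi^\beta_r}dr.\]
Call $\beta$ \emph{admissible} if there are $K$ and $\e>0$ such that, for all $c$ and $s\le t$,
\begin{equation}\label{adm}
\Prob_c(w\text{ is $K$-active at }t\mid N)\ge\e\,e^{-\xi^\beta_s}/J^\beta(s,t).
\end{equation}

Suppose that we keep $w$, and keep each child of a kept vertex with probability $\beta/p$, independently of its edges to the marked vertices. Let $Z_t$ be the number of kept neighbours of $x_t$. Given $N$, this is a birth process with rate $\beta$ per individual, thinned at the moves. Hence $Z_t/m_t$ is a martingale, where $m_t=\exp(\xi^\beta_t-\xi^\beta_s)$. The function $\E_c(Z_t(Z_t-1)\mid N)/m_t^2$ is continuous and has derivative $2\beta/m_t$. Consequently,
\begin{equation}\label{var}
\E_c(Z_t^2\mid N)\le2m_t^2\,e^{\xi^\beta_s}J^\beta(s,t).
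\end{equation}

First, $p^2$ is admissible. Indeed, keep each child of $w$ with probability $p$, and keep a child of any other kept vertex if it is joined to $w$. All kept vertices are within distance $1$ of $w$. So \eqref{var} and the Cauchy--Schwarz inequality give \eqref{adm} with $K=1$ and $\e=1/2$.

Second, let $\beta\le p$, and suppose that $\pi_\beta=\Prob_\beta(\sup_t d(t)\le K)>0$. Choose the kept vertices by auxiliary coins, and let $Z'_t\le Z_t$ count the kept neighbours of $x_t$ that are selected. Given $N$ and the graph on the branch, a vertex $h$ generations below $w$ is kept and adjacent to $x_t$ with probability $\beta^hp^{N_t-N_s}$. Proposition \ref{p2} therefore gives
\[\E_c(Z'_t\mid N)=m_t\,\Prob_\beta(d(t-s)\le K)\ge\pi_\beta m_t.\]
By \eqref{var} and the Cauchy--Schwarz inequality, \eqref{adm} holds with this $K$ and $\e=\pi_\beta^2/2$.

Third, let $\beta$ be admissible and $c<\beta/\lambda$. Under $\Prob_c$ the process $\xi^\beta$ has positive drift, so $J^\beta(s,t)$ is a.s.\ bounded in $t$. With positive probability $o$ gets an ordinary child before the first move, and this child stays $K$-active forever. By \eqref{short}, $\Prob_c(\sup_t d(t)\le K+2)>0$.

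Since $p>1/e$, we have $\lambda<1$. The last two steps lead from an admissible $\beta$ to the admissible value $\min\{p,\beta/\sqrt\lambda\}$. Starting from $p^2$, we reach $p$ after finitely many rounds, and the last round proves the lemma. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{l3}.}
The argument is a covering of the time axis by Poisson intervals, as in \cite{Shepp}. Condition on $N$, and let $\delta\le\pi^2/2\le1/2$. The ordinary children of the marked vertices are born at the points of a Poisson process of rate $1$, and their intervals of $K$-activity are independent. By Lemma \ref{l2} we can shorten these intervals, independently, so that the one starting at $s$ contains $t\ge s$ with probability exactly
\[\delta p\,e^{-\xi_s}/J(s,t)=-\delta\,\partial_s\log J(s,t).\]
A nonempty interval then ends at a move, or never. The probability that no interval starting before $s$ contains $t$ is
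\begin{equation}\label{cover}
\bigl(J(s,t)/J(0,t)\bigr)^\delta.
\end{equation}

Call a move \emph{bad} if just before it no interval is alive, or if the oldest living interval ends at it. Consider a maximal run of consecutive moves that are not bad. The oldest interval alive before the first of them survives all of them. By \eqref{short}, $d$ increases by at most $K+2$ during the run. Hence
\[d(t)\le(K+3)(M(t)+1),\]
where $M(t)$ is the number of bad moves up to time $t$.

Consider the $l$th move, and put
\[r_l=\frac{e^{-\xi_{T_l-}}}{J(0,T_l-)}\le\min\{1,e^{-S_l}\}.\]
By \eqref{cover}, no interval is alive at $T_l-$ with probability $r_l^\delta$. Otherwise let the oldest one start at $s$. The variable $r=J(s,T_l-)/J(0,T_l-)$ has density $\delta r^{\delta-1}$ on $(r_l,1)$. Given $s$, this interval ends at $T_l$ with probability
\[1-\frac{J(s,T_l-)}{J(s,T_l)}\le\frac qp\,\frac{r_l}{r}\,.\]
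So the move is bad with probability at most
\[r_l^\delta+\frac qp\,r_l\int_{r_l}^1\delta r^{\delta-2}dr\le\frac{r_l^\delta}{p}\,.\]
Summation over $l$ proves the lemma. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{l4}.}
We adapt Lyons's comparison of percolation probabilities with capacities \cite{Lyons}. Shift time so that $T_j=0$, and count generations from $v$. The genealogy of $\B_v$ is fixed by the conditioning.

For $y\in\B_v$, let $g_s(y)$ be the probability that an edge $yw$, $w\in\B_u$, present at time $s$, \emph{succeeds}. This means that at time $t$ the edge itself or one of its later (iterated) copies has an endpoint in $Z$. Thus $g_0(v)=\Prob(A)$, and $g_t$ is the indicator of $Z$. The vertex $w$ produces copies of the edge at rate $p$, and these have independent futures. So between births in $\B_v$ we have $\partial_sg=-pg(1-g)$.

Suppose that $y$ gets the child $y'$ at time $s$, and put $g_1=g_s(y)$, $g_2=pg_s(y')$. We claim that
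\begin{equation}\label{corr}
g_{s-}(y)\le g_1+g_2-g_1g_2.
\end{equation}
It is enough to see that the failures of $yw$ and $y'w$ are positively correlated. Condition on the coins for the pairs that contain $w$. Then each failure is either impossible, or it is the event that the Poisson process of the children of $w$, marked with their progeny and coins, avoids a certain set. Such events are positively correlated. Their two conditional probabilities depend on disjoint sets of coins, and \eqref{corr} follows.

Now put a unit mass on $v$. At each birth as above, divide the mass of $y$ between $y$ and $y'$ into parts $\theta_1,\theta_2$ proportional to $g_1,g_2$. Let $\theta_s(y)$ be the mass of $y$ at time $s$; then $\theta_t$ is carried by $Z$. The expected number of neighbours of $y$ in $\B_u$ at time $s$ is $m_s(y)=e^{ps}p^{h(y)}$. Summing over the vertices of positive mass, define
\[Q_s=\sum_y\frac{\theta_s(y)^2}{m_s(y)},\qquad
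\Psi_s=\sum_y\frac{\theta_s(y)^2}{m_s(y)g_s(y)}\,.\]
Between births $\partial_s\Psi=-pQ$. At a birth, \eqref{corr} shows that $\Psi$ decreases by at least
\[\frac{(\theta_1+\theta_2)^2}{m_s(y)}\cdot\frac{g_1g_2}{(g_1+g_2)^2}
=\frac{\theta_1\theta_2}{m_s(y)}\,.\]
Let $\Sigma$ be the sum of these quantities over all births up to time $t$. Since $\Psi_0=1/\Prob(A)$ and $\Psi_t=Q_t$, we obtain
\begin{equation}\label{energy}
Q_t+p\int_0^tQ_s\,ds+\Sigma\le\frac1{\Prob(A)}\,.
\end{equation}

Let $X(z)$ be the number of neighbours of $z$ in $\B_u$ at time $t$, and put $U=\sum_z\theta_t(z)X(z)/m_t(z)$. For $z,z'\in Z$, let $z_s,z'_s$ be their ancestors at time $s$. Let $\phi_s$ be the expected number of common neighbours of $z_s$ and $z'_s$ in $\B_u$, divided by $m_s(z_s)m_s(z'_s)$. While the ancestors coincide, $\phi_s=1/m_s(z_s)$. If they separate at time $r$, at a birth from $y$, then
\[\phi_s=e^{-(2p-p^2)(s-r)}/m_r(y)\qquad(s\ge r).\]
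The expected number of ordered pairs of distinct vertices of $\B_u$, adjacent to $z_s$ and $z'_s$ respectively, normalized in the same way, is continuous in $s$ and has derivative $2p\phi_s$. Hence
\[\frac{\E X(z)X(z')}{m_t(z)m_t(z')}=\phi_t+2p\int_0^t\phi_s\,ds.\]
The times after $r$ contribute at most $3/m_r(y)$ to the right-hand side. The ordered pairs that separate at a given birth have total mass $2\theta_1\theta_2$. Thus, by \eqref{energy},
\[\E U^2\le Q_t+2p\int_0^tQ_s\,ds+6\Sigma\le6/\Prob(A).\]

Define $U'\le U$ like $U$, counting only the neighbours within distance $K$ of $u$ inside $\B_u$. Proposition \ref{p2} gives $\E U'=\Prob_p(d(t)\le K)\ge\pi$. Therefore $\Prob(A')\ge(\E U')^2/\E U^2\ge\pi^2\,\Prob(A)/6$. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{l5}.}
Start when there are two vertices. For a bounded function $f$, the drift of $\sum_vf(\deg v)$ is $\sum_v\mathcal Af(\deg v)$, where
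\[\mathcal Af(k)=(1+pk)\bigl(f(k+1)-f(k)\bigr)+\E f(1+\Bin(k,p)).\]
For $a>0$ and $k\ge1$ let
\[f_a(k)=\frac{\Gamma(k)}{\Gamma(k+a)}=\frac1{\Gamma(a)}\int_0^1u^{k-1}(1-u)^{a-1}du.\]
The substitution $z=q+pu$ gives
\[\E f_a(1+\Bin(k,p))=p^{-a}f_a(k+1)-\e_a(k),\qquad
\e_a(k)=\frac{p^{-a}}{\Gamma(a)}\int_0^qz^k(1-z)^{a-1}dz.\]
Since $f_a(k+1)=kf_a(k)/(k+a)$, it follows that
\begin{equation}\label{gen}
\mathcal Af_a(k)=\frac{k(p^{-a}-pa)-a}{k+a}\,f_a(k)-\e_a(k).
\end{equation}
By \eqref{crit}, $p^{-a}-pa$ has a double zero at $a=\gamma$. In particular, $f=f_\gamma$ satisfies $\mathcal Af(k)\le-\gamma f(k)/(k+\gamma)$. So $\Phi_t=\sum_vf(\deg v)$ is a nonnegative supermartingale, and it converges.

To identify the limit we differentiate in $a$, as for derivative martingales \cite{BK}. Put $\tilde f=-\partial_af_a|_{a=\gamma}$. This function is positive, and $\tilde f(k)\sim f(k)\log k$. At $a=\gamma$ we have $\partial_a\e_a(k)=O(q^k)$, so \eqref{gen} yields
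\[\mathcal A\tilde f(k)=-\frac{\gamma\tilde f(k)}{k+\gamma}+\frac{kf(k)}{(k+\gamma)^2}+O(q^k)\le\frac{Cf(k)}{k+\gamma}\,.\]
Hence $\hat f=\tilde f+C'f$ satisfies $\mathcal A\hat f(k)\le-f(k)/(k+\gamma)$ for a large $C'$. Consequently, a.s.,
\[\sup_t\sum_v\hat f(\deg v)<\infty,\qquad
\int_0^\infty\sum_v\frac{f(\deg v)}{\deg v+\gamma}\,dt<\infty.\]
By the first bound, the vertices of degree above $L$ contribute $O(1/\log L)$ to $\Phi_t$, uniformly in $t$. By the second, the contribution of the others has lower limit $0$ for each $L$. Thus $\Phi_t\to0$. As $f(k)\sim k^{-\gamma}$, the lemma follows. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{l6}.}
Call the vertices of $G$ \emph{founders}. Every vertex lies in the branch of one founder, from which we count its generation $h$. In this proof we count only neighbours in other branches. We use two selected sets, both containing the founders.

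A child of a founder belongs to $\Sel_1$ with probability $p$, by an auxiliary coin. A child of any other vertex of $\Sel_1$ belongs to $\Sel_1$ if it is joined to its own founder. Thus every vertex of $\Sel_1$ is within distance $1$ of a founder.

Put $\eta_t(y)=1+t-h(y)$. A vertex $y$ born at time $t$ belongs to $\Sel_2$ if its parent does and $\eta_t(y)>0$.

Let $Y_1(y)$ be the number of neighbours of $y$ in $\Sel_1$. With $g(\eta)=\max\{0,1-e^{-\eta/2}\}$, let
\[Y_2(x)=\sum g(\eta_t(y)),\]
the sum being over the neighbours $y\in\Sel_2$ of $x$. It suffices to show that, outside an event of the stated probability, $Y_1>0$ on $\Sel_2$ and $Y_2>0$ everywhere, at all times.

For a fixed vertex, each of these quantities $Y$ is nondecreasing, its jumps are at most $1$, and its squared jumps accumulate at rate at most $Y$. Its drift is at least $\beta Y$, where $\beta=p^2$ for $Y_1$ and $\beta=p$ for $Y_2$. The latter holds because
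\[g'(\eta)+pg(\eta-1)\ge pg(\eta)\qquad(\eta>0),\]
which follows from $p(e^{1/2}-1)<0.492<1/2$. A new child gets the value $Y'$ obtained by keeping each term of its parent's $Y$ independently with probability $p$.

Let $F(y)=(y+b)^{-\gamma}$ with $b\ge1$. For $Y\ge1$ we have
\begin{align}
\text{drift of }F(Y)&\le-\gamma\beta Y(Y+b)^{-\gamma-1}+C_0Y^{-\gamma-1},\label{dr1}\\
\E F(Y')&\le F(pY)+C_0Y^{-\gamma-1},\label{dr2}
\end{align}
where $C_0$ does not depend on $b$. The first inequality is Taylor's formula. For the second, bound $F$ on $[pY/2,\infty)$ by its tangent at $pY$ plus $\frac12F''(pY/2)(y-pY)^2$. This bound is nonnegative on $[0,pY/2]$, where $F\le1$. Then use $\operatorname{Var}Y'\le Y$ and the Chernoff bound $\Prob(Y'\le pY/2)\le e^{-pY/8}$.

Consider the sums
\[M_1=\sum_{y\in\Sel_2}e^{\eta_t(y)}F(Y_1(y)),\qquad M_2=\sum_xF(Y_2(x)).\]
By \eqref{crit}, \eqref{dr1} and \eqref{dr2}, a vertex with $Y_1=Y\to\infty$ contributes to the drift of $M_1$, births included, at most
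\[e^{\eta}Y^{-\gamma}\bigl(1-\gamma p^2+e^{-1}p^{-\gamma}+o(1)\bigr)
=e^{\eta}Y^{-\gamma}\bigl(2-ep+o(1)\bigr).\]
Here $ep>2.05$. A vertex with $Y_2=Y\to\infty$ contributes to the drift of $M_2$ at most
\begin{multline*}
e\bigl[(Y+b/p)^{-\gamma}-Y(Y+b)^{-\gamma-1}\bigr]+2C_0Y^{-\gamma-1}\\
=Y^{-\gamma-1}\bigl[eb\,(1-\gamma q/p)+2C_0+o(1)\bigr].
\end{multline*}
Here $\gamma q/p>1$, because $1/p-1>\log(1/p)$. So we can fix first $b$ and then $L\ge1$ such that both contributions are negative whenever $Y\ge L$.

Stop $M_1$ when some vertex of $\Sel_2$ first has $Y_1<L$, and stop $M_2$ when some vertex first has $Y_2<L$. The stopped processes are nonnegative supermartingales, and their values at the stopping times, if finite, are at least $F(L)$. Initially $Y_1=\deg$ and $Y_2=g(1)\deg$, so both start from at most $C\sum_{v\in G}(\deg v)^{-\gamma}$. The maximal inequality completes the proof. \qed

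\section{Applications}

\subsection{Levels of the graph}

Let $B_n(j)$ be the number of vertices of $G_n$ within distance $j$ of $o$. These balls are selected sets in the sense of \cite{BM}. A child is never closer to $o$ than its parent, so $B_n(j)/n$ is a bounded supermartingale. Its a.s.\ limit $b_j$ has mean $\lim_n\Prob(H_n\le j)$. By Theorem \ref{t1}, $b_j=0$ for all $j$ if $p\le p_1$, while $b_j\uparrow1$ a.s.\ as $j\to\infty$ if $p>p_1$. In the latter case the proportions of the levels converge a.s.\ to a probability distribution.

\subsection{Minimum degree}

The minimum degree of $G_n$ tends to infinity a.s.\ if $p\ge p_2$, by Lemma \ref{l5} and the monotone coupling. If $p<p_2$, the proof of Theorem \ref{t2} shows that a.s.\ infinitely many vertices are born with degree $1$. So the diameter is bounded exactly when the minimum degree diverges.

\section{Conclusions}

We have found the order of the typical distance and of the diameter of the vertex copying graph for all $p$. Both thresholds compare the growth of the degrees, at rate $p$, with the loss $\lambda$ suffered in each generation. A typical line of descent passes through one generation per unit time, and the fastest lines through $e$. This explains the equations $p=\lambda$ and $p=e\lambda$.

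Some finer questions remain. We have no formula for $\mu(p)$. For $p\le1/e$ we have proved the order of $D_n$, but not the convergence of $D_n/\log n$. The existence of a limit of $\diam G_n/\log n$ for $p<p_2$ is also left open.

\end{document}
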